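\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Partial regularity for optimal multivalued mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Philippis and Figalli proved that optimal maps for twisted costs are smooth outside a closed null set. We remove the twist condition, so that mass may split. For any smooth cost and generic smooth densities, an optimal plan is a smooth finitely valued mapping near almost every point whose chains of partners are finite and nondegenerate. For the quadratic cost between an arbitrary hypersurface and a strongly convex one, almost every point has this property. Genericity cannot be omitted, even on round spheres.
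\end{abstract}

\section{Introduction}

Given probability measures $\mu$ on $X$ and $\nu$ on $Y$, and a cost $c$ on $X\times Y$, Kantorovich's problem is to find
\[
\min_\gamma\int_{X\times Y}c(x,y)\,d\gamma(x,y)
\]
over the measures $\gamma$ with marginals $\mu$ and $\nu$. A minimizer is called an \emph{optimal plan} (see \cite{Vi}). The cost is \emph{twisted} if $y\mapsto D_xc(x,y)$ and $x\mapsto D_yc(x,y)$ are injective. Optimal plans between densities are then induced by maps.

For twisted costs there are two regularity theories. Caffarelli \cite{Ca}, Ma, Trudinger and Wang \cite{MTW}, and Loeper \cite{Lo} obtained regularity at every interior point under convexity and curvature hypotheses. Without such hypotheses, Figalli and Kim \cite{FK} for the quadratic cost, and De Philippis and Figalli \cite{DF} for general nondegenerate costs, proved smoothness outside a closed set of measure zero. See \cite{GO,OPR} for variational proofs and \cite{CLLLW} for the size of the singular set.

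A smooth cost on closed manifolds is never twisted, and much less is known in that case. The model problem is the quadratic cost between hypersurfaces of $\mathbf R^{n+1}$. Gangbo and McCann \cite{GM} showed that the plan is unique when one hypersurface is strictly convex. When both are strongly convex, it is carried by two continuous maps $t^\pm$. On round spheres, McCann and Sosio \cite{MS} proved local H\"older estimates for these maps away from a degenerate set $S_0$, which they expected to be small. Conditions which prevent splitting altogether were found in \cite{KW,JK}.

For general nondegenerate costs, McCann, Pass and Warren \cite{MPW} showed that the plan lies on a Lipschitz $n$-dimensional submanifold, and Moameni \cite{Mo} that it lies on countably many measurable graphs. McCann and Rifford \cite{MR} proved uniqueness when long \emph{chains} are negligible. A chain is an alternating sequence of sources and targets, each of which may exchange mass with the next. We know of no result giving smoothness of a plan in a region where it splits mass.

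This paper develops a partial regularity theory without twist, under a hypothesis of the kind used in \cite{MR}. If the chains through almost every point are finite and nondegenerate, then for generic smooth densities the plan is a smooth finitely valued mapping outside a closed null set. No curvature condition is imposed. We verify the hypothesis for an arbitrary hypersurface paired with a strongly convex one. In that setting, almost every point which actually splits its mass is a smooth point for \emph{all} smooth positive densities.

The difficulty is that a single branch of the plan does not transport known densities. The fraction of mass it carries is an unknown measurable function, which may vanish, so the theory for maps cannot be applied branch by branch. Instead, the potentials along a chain behave like membranes which obey different elliptic equations and may not cross. Even for two membranes such problems are poorly understood; see Caffarelli, De Silva and Savin \cite{CDS}. The critical case is contact without exchange of mass. We show that it can destroy partial regularity, and that for generic densities it occurs only on a null set.

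Section \ref{prel} states the results, Section \ref{not} fixes notation, and Section \ref{srq} discusses consequences and limitations. The general theorem is proved in Sections \ref{system}--\ref{generic}. Section \ref{hyper} treats hypersurfaces, and Section \ref{example} contains the counterexample.

\section{Preliminaries, strategy, and results}\label{prel}

Let $X$ and $Y$ be compact smooth manifolds of dimension $n\ge1$, with or without boundary, and let $c\in C^\infty(X\times Y)$. We set $Z=X\sqcup Y$ and $b(x,y)=b(y,x)=-c(x,y)$. Let $\mathcal D$ be the set of pairs $(\mu,\nu)$ of probability measures with smooth positive densities. It is a Baire space in the $C^\infty$ topology.

Given $(\mu,\nu)\in\mathcal D$, fix any optimal plan $\gamma$ and any Kantorovich potential $\psi:Z\to\mathbf R$ \cite[Theorem 5.10]{Vi}. Thus
\[
\psi(z)=\max_{z'}\{b(z,z')-\psi(z')\},
\]
where $z'$ ranges over the manifold not containing $z$. The maximizers are the \emph{partners} of $z$. Partnership is a symmetric relation, and $\gamma$ is concentrated on the compact set $\Gamma$ of pairs of partners. The function $\psi$ is semiconvex, so the set $R$ of interior points where it is twice differentiable has full measure.

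We write $\gamma_z$ for the conditional law of the partner of $z$ under $\gamma$. A pair of partners $(z,z')$ is \emph{active} if $\gamma_z(\{z'\})>0$, and \emph{degenerate} if $\det D^2_{zz'}b(z,z')=0$.

\begin{definition}
A \emph{chain} is a finite or infinite sequence $z_0,z_1,\dots$ in which consecutive terms are partners, $z_{l+1}\ne z_{l-1}$, and every term which has a successor lies in $R$. A point $z_0\in R$ is \emph{finitely linked} if every chain starting at $z_0$ is finite and contains no degenerate pair $(z_l,z_{l+1})$. It is \emph{strictly linked} if, in addition, all these pairs are active.
\end{definition}

\begin{definition}
A point of $Z$ is \emph{smooth} if it has a neighbourhood $U$ on which $\psi$ is $C^\infty$ and
\[
\gamma_z=\sum_l\alpha_l(z)\,\delta_{t_l(z)}\qquad\text{for a.e. }z\in U.
\]
Here the sum is finite, the $\alpha_l$ are smooth and positive, and the $t_l$ are smooth diffeomorphisms onto disjoint open sets. The remaining points form the closed \emph{singular set} $\Sigma$.
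\end{definition}

\begin{theorem}[Partial regularity without twist]\label{A}
Let $c\in C^\infty(X\times Y)$.
\begin{itemize}
\item[(a)] For every $(\mu,\nu)\in\mathcal D$, the potential has Taylor expansions of all orders at almost every finitely linked point, and almost every strictly linked point is smooth.
\item[(b)] There is a residual set $\mathcal D_c\subset\mathcal D$ such that, for $(\mu,\nu)\in\mathcal D_c$, almost every finitely linked point is smooth. In particular, $\Sigma$ is a closed null set whenever almost every point is finitely linked.
\end{itemize}
\end{theorem}

For a twisted nondegenerate cost almost every point is strictly linked, so (a) contains the $C^\infty$ case of \cite{DF} on smooth compact domains.

\begin{theorem}[Hypersurfaces]\label{B}
Let $X$ be any compact smooth hypersurface of $\mathbf R^{n+1}$. Let $Y$ be a compact $n$-dimensional submanifold of $\partial\Lambda$, where $\Lambda$ is a smooth convex domain with positive principal curvatures. Let $c(x,y)=|x-y|^2$ and $(\mu,\nu)\in\mathcal D$.
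\begin{itemize}
\item[(a)] The points with a degenerate partner form a null set, and almost every point of $Z$ is finitely linked.
\item[(b)] Almost every $x\in X$ for which $\gamma_x$ is not a Dirac mass is smooth.
\item[(c)] If $(\mu,\nu)\in\mathcal D_c$, then $\Sigma$ is a closed null set. Near each point of $X\setminus\Sigma$ the plan is carried by one or two smooth diffeomorphisms.
\end{itemize}
\end{theorem}

For the last result we recall from \cite{GM} (see also \cite[Section 2]{MS}) what happens when $X=Y=\mathbf S^n$ and $c=|x-y|^2$. For $(\mu,\nu)\in\mathcal D$ the optimal plan is unique, and its support contains the graph of a homeomorphism $t^+$ with $x\cdot t^+(x)\ge0$.

\begin{theorem}[Genericity is needed]\label{C}
For every $n\ge1$ there are smooth positive densities on $\mathbf S^n$, and a compact set of positive measure, such that $t^+$ is not $C^1$ in any neighbourhood of any point of that set.
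\end{theorem}

Our strategy is as follows. The chains from a finitely linked point form a finite tree. A test function at the root determines test functions at all the other vertices. Conservation of mass then gives one elliptic equation for each connected group of active edges. If all edges are active there is a single equation, and we prove that $\psi$ solves it smoothly. Otherwise there are several equations for one unknown function. At a density point we prove that this overdetermined system has formal solutions of every order. For generic densities it has none, by a count of dimensions.

The iteration follows the scheme of Campanato and Caffarelli \cite{CC}. We slide paraboloids as in the Alexandrov--Bakelman--Pucci estimate and Savin's small perturbation theorem \cite{Sa}. The passage from equations holding almost everywhere to viscosity inequalities is in the spirit of \cite{CCKS}, and the count of dimensions is Thom's transversality argument. The main new ingredients are Lemmas \ref{energy} and \ref{touch}, which use the balance of mass over the whole tree and need no lower bound on the mass of any branch.

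\section{Notation}\label{not}

We enlarge $X$ and $Y$ slightly across their boundaries, extend $b$ smoothly, and compute in charts. The density of $\mu$ or $\nu$ in a chart is $\rho$, and $w(z,z')=\rho(z)\gamma_z(\{z'\})$. We put $H(z,z')=D^2_{zz'}b(z,z')$. If $z\in R$ and $z'$ is a partner of $z$, then
\begin{equation}\label{first}
D\psi(z)=D_zb(z,z'),\qquad A(z,z'):=D^2\psi(z)-D^2_{zz}b(z,z')\ge0 .
\end{equation}

A \emph{box} is a product $U\times V$ of coordinate balls, one in each manifold, such that $D_zb(z,\cdot)$ embeds $V$ for every $z\in U$, and $D_{z'}b(\cdot,z')$ embeds $U$ for every $z'\in V$. We fix a countable family of boxes containing arbitrarily small ones around each nondegenerate pair. In a box, the equation $D_zb(z,z')=p$ has at most one solution $z'=\tau(z,p)$. The map
\begin{equation}\label{branch}
(z,p)\mapsto\big(z',D_{z'}b(z,z')\big),\qquad z'=\tau(z,p),
\end{equation}
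is a diffeomorphism between open sets of covectors. Its inverse is the corresponding map of $V\times U$.

For a function $F(x,p,M)$ of $2$-jets we write $F[P](x)=F(x,DP(x),D^2P(x))$. The letter $C$ denotes large constants which depend on the tree under consideration and on the order $k$ of the expansion, but not on the scale.

\section{Some related questions}\label{srq}

\subsection{The degenerate set}

For the quadratic cost, a pair is degenerate exactly when the normals to $X$ and $Y$ are orthogonal. Theorem \ref{B}(a) therefore shows that the set $S_0$ of \cite{MS} is null. The proof, in Lemma \ref{degenerate}, uses only that $\mu$ and $\nu$ are equivalent to surface measure.

\subsection{Families of costs}

If $c$ depends smoothly on finitely many parameters, one residual set serves for all their values (Remark \ref{family}). Thus Theorem \ref{B}(c) holds simultaneously for all rigid motions of $X$, as is natural in shape recognition.

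The same remark applies to the quadratic Gromov--Wasserstein problem between smooth compact domains of $\mathbf R^n$. After centring the measures, a minimizer $\gamma$ is an optimal plan for $b=|x|^2|y|^2+4x\cdot My$, where $M=\int xy^T d\gamma$; see \cite{DLV}. If $M$ is invertible, this is quadratic transport between two pieces of paraboloids. So for generic densities every minimizer with invertible $M$ is smooth outside a closed null set.

\subsection{Infinite chains}

Finiteness cannot be dropped from Theorem \ref{A}(a). On $X=Y=\mathbf R/\mathbf Z$ take
\[
c(x,y)=\sin^2\pi(y-x)\,\sin^2\pi(y-x-\vartheta),
\]
with $\vartheta$ a Liouville number. Choose integers $q_{l+1}\ge2q_l$ with $\mathrm{dist}(q_l\vartheta,\mathbf Z)\le q_l^{-l}$. For small $\epsilon>0$, the lacunary series $\alpha=\frac12+\epsilon\sum q_l^{-1/2}\cos2\pi q_lx$ takes values in $(0,1)$ and is nowhere differentiable, while $\alpha-\alpha(\cdot-\vartheta)$ is smooth. The plan which moves the fraction $\alpha$ of Lebesgue measure by $\vartheta$, and leaves the rest in place, has zero cost and smooth positive marginals. Its pairs are active and nondegenerate, yet no point is smooth.

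We do not know whether infinite chains can be allowed for generic data. For two nonconvex hypersurfaces, our results apply only at finitely linked points. We also make no claim about the structure of $\Sigma$ beyond its measure.

\section{The marginal conditions form an elliptic system}\label{system}

\begin{lemma}\label{typical}
There is a null set $\mathcal N\supset Z\setminus R$ with the following properties. If $z\notin\mathcal N$, then $\gamma_z$ is concentrated on the partners of $z$. If $z'$ is a nondegenerate partner of $z$, and $A=A(z,z')$, $H=H(z,z')$, then:
\begin{itemize}
\item[(i)] if $z'\in R$, then $z'\notin\mathcal N$, $A>0$, and
\[
A(z',z)=H^TA^{-1}H,\qquad w(z,z')=w(z',z)\frac{\det A}{|\det H|};
\]
\item[(ii)] if $z'\notin R$, then $\det A=0$ and $w(z,z')=0$.
\end{itemize}
Moreover, $\mathcal N$ can be chosen to contain any given null set.
\end{lemma}

\noindent{\em Proof:} Fix a box $U\times V$, and let $K$ be the set of $z\in R\cap U$ with a partner in $V$. That partner is $t(z)=\tau(z,D\psi(z))$. The map $t$ is differentiable relative to $K$ at each point of $K$, with $H\,Dt=A$. Hence $K$ is a countable union of sets on which $t$ is Lipschitz, and the area formula applies.

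Since $Z\setminus R$ is null, $\det A=0$ and $w(z,t(z))=0$ for almost every $z\in K$ with $t(z)\notin R$. If $t(z)\in R$, the Hessian of $\psi(z)+\psi(z')-b(z,z')$ at its zero $(z,t(z))$ is nonnegative. As $H$ is invertible, this forces $A>0$. On $K'=K\cap t^{-1}(R)$ the map $t$ is injective, and its inverse is the corresponding map of $V\times U$. The chain rule at density points of $K'$ gives the first identity in (i). The restriction of $\gamma$ to the box is concentrated on the graph of $t|_{K'}$, and changing variables between its marginals gives the second.

Let $\mathcal N_0\subset R$ be a null set containing the exceptional points of $R$ for all boxes, those at which $\gamma_z$ is not concentrated on the partners, and the points of $R$ in the given null set. Let $\mathcal N_{l+1}$ be the set of nondegenerate partners in $R$ of points of $\mathcal N_l$. These sets are null, because each $t$ preserves null sets. We take $\mathcal N=(Z\setminus R)\cup\bigcup_l\mathcal N_l$. $\qquad\square$
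\medskip

Points outside $\mathcal N$ will be called \emph{typical}. Fix a typical finitely linked point $z_0$. By symmetry we may assume $z_0\in X$, and we choose coordinates with $z_0=0$.

\medskip\noindent{\bf The tree.} By (\ref{first}), nondegenerate partners of a point of $R$ are isolated among its partners. By compactness and K\"onig's lemma, only finitely many chains start at $z_0$. Their terms in $R$ are typical. They form the vertices $z_i$ of a finite tree, since a cycle would produce an infinite chain. A pair $\kappa=(z_i,\zeta)\in\Gamma$ with $\zeta\notin R$ is called a \emph{loose end}. Put $\sigma_i=1$ if $z_i\in X$ and $\sigma_i=-1$ if $z_i\in Y$.

The components of the graph of active edges are called \emph{blocks}. Each block contains an edge, because $\rho>0$. We call the tree \emph{strict} if it has one block and no loose ends. This is the case exactly when $z_0$ is strictly linked.

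Choose a small box around each edge and each loose end, so that the boxes attached to a given vertex are disjoint. Since $\Gamma$ is compact, every partner of a point close to $z_i$ lies in one of the boxes attached to $z_i$. Composing the maps (\ref{branch}) along the path from $z_0$ to $z_i$ gives a local diffeomorphism $\Psi_i$ which takes $(0,D\psi(0))$ to $(z_i,D\psi(z_i))$.

\medskip\noindent{\bf Test functions.} Let $\mathcal J$ be a small convex neighbourhood of the jet $J_*=(0,D\psi(0),D^2\psi(0))$. Let $P$ be a smooth function on a ball, with $2$-jets in $\mathcal J$. Define $\Phi_i(x)$ to be the base point of $\Psi_i(x,DP(x))$. Define $P_i$ by $P_0=P$ and
\[
P_i\circ\Phi_i+P_j\circ\Phi_j=b(\Phi_i,\Phi_j)\qquad\text{for each edge }ij.
\]
Induction along the tree gives $\Psi_i(x,DP(x))=(\Phi_i,DP_i(\Phi_i))$ and
\begin{equation}\label{transport}
H\,D\Phi_j=A_{ij}D\Phi_i,\qquad A_{ji}=H^TA_{ij}^{-1}H,
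\end{equation}
where $A_{ij}=D^2P_i-D^2_{zz}b$ and $H$ are evaluated at $(\Phi_i,\Phi_j)$. All these quantities are smooth functions of the $2$-jet of $P$.

At the jet $J_*$, Lemma \ref{typical} shows that $\Phi_i=z_i$ and $D^2P_i=D^2\psi(z_i)$. So, for small $\mathcal J$, the $A_{ij}$ are uniformly positive, and $D\Phi_i$ is close to a constant invertible matrix. In particular $\Phi_i$ is a diffeomorphism onto its image, which justifies the definition of $P_i$. For a fixed $1$-jet, (\ref{transport}) shows that $D^2P\mapsto\sigma_iD^2P_i$ is a local diffeomorphism which preserves the order of symmetric matrices in both directions. Its derivative has the form $N\mapsto\Theta^TN\Theta$ with $\Theta$ invertible.

If $P'=P+\chi$ is another test function, then, on any set at distance $\gg\|D\chi\|_\infty$ from the boundary of the ball,
\begin{equation}\label{perturb}
|\Phi_i'-\Phi_i|\le C\|D\chi\|_\infty,\qquad
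\sigma_i(P_i'-P_i)\circ\Phi_i=\chi+O(\|D\chi\|_\infty^2).
\end{equation}
Indeed, for $P^t=P+t\chi$, differentiating the relation which defines $P^t_i$ gives $\partial_t\,\sigma_iP_i^t=\chi\circ(\Phi_i^t)^{-1}$.

\medskip\noindent{\bf The equations.} For a set $S$ of vertices, define
\[
m_i=\rho(\Phi_i)|\det D\Phi_i|,\qquad F_S=-\sum_{i\in S}\sigma_im_i .
\]
At $J_*$, the number $w_e=w(z_i,z_j)|\det D\Phi_i|$ attached to an edge $e=ij$ is symmetric in $i$ and $j$, and $m_i=\sum_{e\ni i}w_e$. Therefore, for a block $S$,
\[
F_S(J_*)=0,\qquad \partial_MF_S(J_*)=\sum_{e=ij\subset S,\ \sigma_i=1}w_e\,\partial_M\log\frac{m_j}{m_i}.
\]
By (\ref{transport}), $\log(m_j/m_i)$ is $\log\det A_{ij}$ plus a function of the $1$-jet. Hence $\partial_MF_S(J_*)$ is positive definite.

For a loose end $\kappa$ at $z_i$, use its box to define
\[
\zeta_\kappa=\tau(\Phi_i,DP_i(\Phi_i)),\qquad A_\kappa=D^2P_i(\Phi_i)-D^2_{zz}b(\Phi_i,\zeta_\kappa).
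\]
At $J_*$ the matrix $A_\kappa$ is nonnegative, of rank $\ell<n$. Let $\Delta_\kappa$ be a principal minor of order $\ell+1$ which contains a principal minor of order $\ell$ not vanishing at $J_*$. Then $\Delta_\kappa(J_*)=0$, and $\sigma_i\partial_M\Delta_\kappa(J_*)$ is nonnegative and nonzero. By Fischer's inequality,
\begin{equation}\label{fischer}
0\le A\le A_\kappa\quad\Longrightarrow\quad\det A\le C\Delta_\kappa .
\end{equation}

Let $S_0$ be the block of the root. Let $\mathcal F$ consist of the operators $F_S$, one for each block, and $F_{S_0}+\sigma_i\Delta_\kappa$, one for each loose end. Every $F\in\mathcal F$ vanishes at $J_*$ and is uniformly elliptic on $\mathcal J$. We write $L_F=\partial_MF(J_*):D^2$.

\medskip\noindent{\bf Density points.} Let $E_i$ be the set of $z\in R$ with the following property. Putting $(x,p)=\Psi_i^{-1}(z,D\psi(z))$, the base points of the $\Psi_l(x,p)$ all lie in $R$, they are partners along every edge, and $F[\psi](x)=0$ for all $F\in\mathcal F$. Clearly $z_i\in E_i$.

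These measurable sets are determined by the abstract tree, its boxes, its blocks and the chosen minors. As $z_0$ varies, they therefore range over a countable family. After enlarging $\mathcal N$, we may assume that \emph{each $z_i$ is a density point of $E_i$}.

\medskip\noindent{\bf Deviations.} Finally, put
\[
h_i=\sigma_i(\psi-P_i)\circ\Phi_i .
\]
For an edge $e=ij$ with $\sigma_i=1$, let $d_e(x,x')=P_i(\Phi_ix)+P_j(\Phi_jx')-b(\Phi_ix,\Phi_jx')$. Then
\begin{equation}\label{order}
h_j(x')\le h_i(x)+d_e(x,x'),
\end{equation}
with equality exactly when $\Phi_ix$ and $\Phi_jx'$ are partners. The function $d_e$ vanishes on the diagonal together with its gradient, so $h_j\le h_i$. If $P$ is a test function on $B_{2r}$, positivity of $A_{ij}$ gives
\begin{equation}\label{de}
d_e\ge C^{-1}|x-x'|^2,\qquad |D_xd_e|\le C|x-x'|\qquad\text{on }B_r\times B_r .
\end{equation}

\section{$\psi$ has expansions of all orders, and is smooth when the tree is strict}\label{flat}

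We keep the setting of Section \ref{system}. The following statement implies Theorem \ref{A}(a).

\begin{theorem}\label{expansion}
For each $k\ge0$ there is a polynomial $P$ of degree at most $k+2$ such that
\[
\psi-P=O(|x|^{k+5/2}),\qquad F[P]=O(|x|^{k+1})\quad\text{for all }F\in\mathcal F.
\]
If the tree is strict, then all its vertices are smooth points.
\end{theorem}

Fix $k$. We say that a polynomial $P$ of degree at most $k+2$ is \emph{$\delta$-close} on $B_r(\xi)$ if
\[
|h_i|\le\delta r^2\ \text{ on }B_r(\xi),\qquad \|F[P](\xi+r\,\cdot)\|_{C^{k+1}(B_1)}\le\delta
\]
for all $i$ and all $F\in\mathcal F$. Its distance from the base jet is measured by
\[
\omega=|\xi|+r+|DP(\xi)-D\psi(0)|+\|D^2P(\xi+r\,\cdot)-D^2\psi(0)\|_{C^{k+1}(B_2)} .
\]

\begin{proposition}[Improvement of closeness]\label{improve}
There are $\lambda,\epsilon_0\in(0,\frac14)$ and $C_0$ with the following property. Let $P$ be $\delta$-close on $B_r(\xi)$, with $0<\delta\le\epsilon_0$ and $\omega\le\epsilon_0$. Assume that $\xi=0$ or that the tree is strict. Then there is a polynomial $Q$ of degree at most $k+2$, with coefficients bounded by $C_0$, such that
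\[
P+\delta r^2Q\big((\cdot-\xi)/r\big)\quad\text{is $\lambda^{k+1/2}\delta$-close on }B_{\lambda r}(\xi).
\]
\end{proposition}

The proof is by compactness and rests on two lemmas. The first supplies the compactness.

\begin{lemma}[Energy estimate]\label{energy}
If $P$ is $\delta$-close on $B_r(\xi)$, and $\delta$ and $\omega$ are small, then
\[
\int_{B_{r/2}(\xi)}|Dh_0|^2\le C\delta^2r^{n+2}.
\]
\end{lemma}

\noindent{\em Proof:} All balls are centred at $\xi$. The function $\psi-P_i$ is semiconvex and bounded by $\delta r^2$ on $\Phi_i(B_r)$. Hence
\begin{equation}\label{grad}
\text{its subgradients on }\Phi_i(B_{7r/8})\text{ are bounded by }C\sqrt\delta\,r .
\end{equation}
If $z'$ is a partner of $z$, then $D_zb(z,z')$ is a subgradient of $\psi$ at $z$. So for $x\in B_{3r/4}$, a partner of $\Phi_ix$ either lies in the box of a loose end, or equals $\Phi_jx'$ for a neighbour $j$, with $|x-x'|\le C\sqrt\delta\,r$.

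We claim that the mass passing from $\Phi_i(B_{3r/4})$ through the box of a loose end $\kappa$ is at most $C\delta r^n$. Let $P'=P+16\sigma_i\delta|x-\xi|^2$. By (\ref{perturb}), $\psi-P_i'$ is larger at every point of $\Phi_i(B_{3r/4})$ than anywhere on $\Phi_i(\partial B_{7r/8})$. Let $\zeta$ be a partner, in that box, of a point $z\in\Phi_i(B_{3r/4})$. Since $b(\cdot,\zeta)-\psi$ is maximal at $z$, the function $b(\cdot,\zeta)-P_i'$ has an interior maximum in $\Phi_i(B_{7r/8})$. Thus $\zeta=\zeta_\kappa[P'](x)$ for some $x\in B_r$ with $A_\kappa[P'](x)\ge0$. At such points, (\ref{fischer}) bounds the Jacobian of $\zeta_\kappa[P']$ by $C\Delta_\kappa[P']\le C\delta$. These partners $\zeta$ therefore fill a set of measure at most $C\delta r^n$, which proves the claim.

Let $0\le\eta\le1$ be supported in $B_{3r/4}$, equal to $1$ on $B_{r/2}$, with $|D\eta|\le C/r$. We estimate
\[
I=\sum_i\sigma_i\int\eta^2h_im_i\,dx
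\]
in two ways. Edges are written $e=ij$ with $\sigma_i=1$.

First, set $\hat w_e=0$ on inactive edges. In each block $S$, work inward from the leaves to solve $m_i=\sum_{e\ni i}\hat w_e$ at all vertices but one. The error at the last vertex is $\pm F_S[P]=O(\delta)$. On active edges $\hat w_e$ is close to $w_e$, hence positive. Since $h_i\ge h_j$,
\[
I=\sum_e\int\eta^2\hat w_e(h_i-h_j)\,dx+O(\delta^2r^{n+2})\ge-C\delta^2r^{n+2}.
\]

Second, let $\gamma_e$ be the pull-back of $\gamma$ to $B_r\times B_r$ by $\Phi_i\times\Phi_j$. The marginal conditions, the claim, and equality in (\ref{order}) give
\[
I=\sum_e\int\Big[-\eta(x)^2d_e(x,x')+\big(\eta(x)^2-\eta(x')^2\big)h_j(x')\Big]d\gamma_e+O(\delta^2r^{n+2}).
\]
Where the integrand is nonzero we have $|x-x'|^2\le C\delta r^2$. Its second term is therefore at most $C\delta r\,\eta(x)|x-x'|+C\delta^2r^2$. Comparing the two expressions and using (\ref{de}), we find
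\[
\sum_e\int\eta(x)^2|x-x'|^2\,d\gamma_e\le C\delta^2r^{n+2}.
\]
On an edge at the root, $Dh_0(x)=-D_xd_e(x,x')=O(|x-x'|)$ holds $\gamma_e$-almost everywhere. The rest of the mass of $B_{3r/4}$ passes through loose ends. By the claim and (\ref{grad}), it contributes at most $C\delta r^n\cdot\delta r^2$ to $\int\eta^2|Dh_0|^2\rho$. $\qquad\square$
\medskip

The second lemma controls the Hessian of $\psi$ at a point of contact with a test function.

\begin{lemma}[Touching estimate]\label{touch}
Let $\mathcal J$ be small enough. Suppose that $h_l\le0$ near $x$ for all $l$. Suppose also that $h_i(x)=0$ for some $i$ such that $\sigma_i=1$ and $\Phi_i(x)$ is typical. Then
\[
|D^2\psi-D^2P_i|\le C\varepsilon\quad\text{at }\Phi_i(x),\qquad\text{where }\varepsilon=\max_{F\in\mathcal F}|F[P](x)|.
\]
If the tree is strict, then $\Phi_i(x)\in E_i$. The same conclusions hold if instead $h_l\ge0$ for all $l$ and $\sigma_i=-1$.
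\end{lemma}

\noindent{\em Proof:} The last case follows from the first by exchanging the roles of $X$ and $Y$, which reverses all signs. Write $x_l=\Phi_l(x)$. Let $T$ be the smallest set of vertices which contains $i$ and obeys two rules:
\begin{itemize}
\item if $j\in T$ and $\sigma_j=-1$, all neighbours of $j$ belong to $T$;
\item if $l\in T$, $\sigma_l=1$, and $j$ is a neighbour for which $x_j\in R$ is a partner of $x_l$, then $j\in T$.
\end{itemize}
We check inductively that $h_l(x)=0$ and $x_l$ is typical for all $l\in T$, and that the edges of $T$ join partners. For the second rule this follows from (\ref{order}) and Lemma \ref{typical}(i). For the first rule, $0=h_j(x)\le h_l(x)\le0$, so $x_j$ and $x_l$ are partners. Moreover, $P_j$ touches $\psi$ from below at $x_j$, so $A(x_j,x_l)\ge A_{jl}>0$. By Lemma \ref{typical}, $x_l$ is typical.

The matrix $N=D^2P_i(x_i)-D^2\psi(x_i)$ is nonnegative. Let $v$ be a unit eigenvector for its largest eigenvalue $|N|$, and put $s=\min\{|N|,s_0\}$ with $s_0$ a small fixed constant. Choose $\hat P$ with the same $1$-jet as $P$ at $x$, such that
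\[
D^2\hat P_i(x_i)=D^2P_i(x_i)-s\,v\otimes v\ \ge\ D^2\psi(x_i).
\]
The jet of $\hat P$ is still close to $J_*$. Along each edge of $T$, the Hessians of $\psi$ and of the $\hat P_l$ obey the same relation, by Lemma \ref{typical}(i) and (\ref{transport}). Hence $D^2\psi(x_l)\le D^2\hat P_l(x_l)$ for every $l\in T$ with $\sigma_l=1$. For an edge $lj$ of $T$ with $\sigma_l=1$, it follows that
\begin{equation}\label{compare}
w(x_l,x_j)\,|\det D\hat\Phi_l|\le w(x_j,x_l)\,|\det D\hat\Phi_j| .
\end{equation}

Let $l\in T$ with $\sigma_l=1$. Since $D\psi(x_l)=DP_l(x_l)$, each partner of $x_l$ is a point $x_j$ or a point $\zeta_\kappa$. If $j\notin T$, then $w(x_l,x_j)=0$. By Lemma \ref{typical} and (\ref{fischer}), $w(x_l,\zeta_\kappa)\le C\varepsilon$. The weights at each vertex sum to $\rho$, so summing (\ref{compare}) over the edges of $T$ gives
\begin{equation}\label{balance}
F_T[\hat P](x)\ge-C\varepsilon .
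\end{equation}

By the first rule, every edge leaving $T$ does so from a vertex with $\sigma=1$. Hence $F_T(J_*)=-\sum w_e$, the sum running over these edges. If one of them were active, (\ref{balance}) would be false for small $\mathcal J$ and $s_0$. So $T$ is a union of blocks, and ellipticity gives
\[
-C\varepsilon\le F_T[\hat P](x)\le F_T[P](x)-C^{-1}s\le C\varepsilon-C^{-1}s .
\]
Thus $s\le C\varepsilon$. For small $\mathcal J$ this is less than $s_0$, so $|N|\le C\varepsilon$.

If the tree is strict, $T$ is the whole tree, and the $x_l$ have no partners other than their neighbours. The weights then balance exactly, so $F_T[\psi](x)=0$ and $x_i\in E_i$. $\qquad\square$
\medskip

\noindent{\em Proof of Proposition \ref{improve}:} The constants $\lambda$ and $C_0$ will be fixed in Step 3, independently of what precedes it. If no $\epsilon_0$ works, there are counterexamples $P^m,\xi_m,r_m,\delta_m$ with $\delta_m,\omega_m\to0$. Put
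\[
g_i^m(x)=\frac{h_i(\xi_m+r_mx)}{\delta_mr_m^2},\qquad q_F^m(x)=\frac{F[P^m](\xi_m+r_mx)}{\delta_m}.
\]
Along a subsequence, $q_F^m\to q_F\in C^{k,1}$ in $C^k(B_1)$, and $g_0^m\to g$ in $L^2(B_{1/2})$ by Lemma \ref{energy}. Define
\[
\overline g(x)=\limsup_{m\to\infty,\ x'\to x}\max_ig_i^m(x'),\qquad
\underline g(x)=\liminf_{m\to\infty,\ x'\to x}\min_ig_i^m(x').
\]

\emph{Step 1: sliding.} Let $B=B_s(\bar x)\Subset B_{1/2}$, and let $\varphi$ be a quadratic polynomial with $|D^2\varphi|\le K$, where $K\ge1$. Suppose that
\[
\mathfrak m:=\max_{\bar B}(\overline g-\varphi)\ge\max_{\partial B}(\overline g-\varphi)+\theta,\qquad\theta>0.
\]
We claim that for infinitely many $m$ there is a subset of $B$, of measure at least $C^{-1}(\theta/Ks)^n$, on which
\begin{equation}\label{slide}
g_0^m\ge\varphi+\mathfrak m-\theta,\qquad L_F\varphi+q_F\ge-o(1)\quad\text{for all }F\in\mathcal F.
\end{equation}

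Pass to a subsequence along which $\max_i\max_{\bar B}(g_i^m-\varphi)\to\mathfrak m$. We drop the index $m$ from $P,\xi,r,\delta$. For $|a|\le\theta/4s$ define $P^a$ by
\[
P^a(\xi+rx)=P(\xi+rx)+\delta r^2\big\{\varphi(x)+a\cdot(x-\bar x)+t_a\big\},
\]
where $t_a$ is the least number for which $\sigma_i(\psi-P_i^a)\le0$ on $\Phi_i(\xi+r\bar B)$ for all $i$. By (\ref{perturb}),
\[
\sigma_i(\psi-P_i^a)\circ\Phi_i(\xi+rx)=\delta r^2\big\{g_i^m(x)-\varphi(x)-a\cdot(x-\bar x)-t_a+o(1)\big\}.
\]
So $t_a\ge\mathfrak m-\theta/4-o(1)$, and equality can occur only at points $x$ a fixed distance from $\partial B$. Also $\Phi_i^a-\Phi_i=o(r)$. By (\ref{order}), equality occurs for some $i$ with $\sigma_i=1$. Let $G_i$ be the set of points near $z_i$ at which some $P_i^a$ touches $\psi$ in this way. At its typical points, Lemma \ref{touch} applies to $P^a$, with $\varepsilon\le CK\delta$.

The slope can be recovered from the touching point $z\in G_i$. If $(\xi+rx,p)=\Psi_i^{-1}(z,D\psi(z))$, then
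\[
a=a_i(z):=\frac{p-DP(\xi+rx)}{\delta r}-D\varphi(x).
\]
The function $\psi$ is semiconvex, and at each point of $G_i$ it is touched from above by a function with bounded Hessian on a neighbourhood of fixed size. Thus $D\psi$, and with it $a_i$, is Lipschitz on $G_i$. Replacing $\psi$ by $P_i^a$ in the formula would give a constant function. So at typical points of $G_i$, Lemma \ref{touch} yields
\[
|Da_i|\le\frac C{\delta r}|D^2\psi-D^2P_i^a|\le\frac{CK}r .
\]

Next, $|G_i\setminus E_i|=o(r^n)$. If the tree is strict, this set is null by Lemma \ref{touch}. If $\xi=0$, then (\ref{grad}) gives $G_i\subset B_{Cr}(z_i)$, and $z_i$ is a density point of $E_i$. By the area formula, all slopes outside a set of measure $o(1)$ come from typical points of some $G_i\cap E_i$.

For such a slope, follow the edges from $i$ to the root. Consecutive points are partners, so each $P^a_l$ touches $\psi$ at the corresponding point. In particular $P^a$ touches $\psi$ from above at a point $\xi+rx\in E_0$. There $|D^2\psi-D^2P^a|\le CK\delta$, by Lemma \ref{typical}(i) and (\ref{transport}), and hence $|Da_0|\le CK/r$. The area formula for $a_0$ shows that these points $x$ fill a set of measure at least $C^{-1}(\theta/Ks)^n$. On that set the first inequality in (\ref{slide}) follows from the bound on $t_a$. The second follows from ellipticity:
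\[
0=F[\psi](\xi+rx)\le F[P^a](\xi+rx)=\delta\big(q_F(x)+L_F\varphi+o(1)\big).
\]
This proves the claim. Sliding from below, with the last case of Lemma \ref{touch}, gives the symmetric statement for $\underline g$.

\emph{Step 2: the limit.} Apply the claim on small balls around a strict local maximum of $\overline g-\varphi$. It shows that $L_F\overline g+q_F\ge0$ in the viscosity sense. Similarly $L_F\underline g+q_F\le0$. Since $L_F$ has constant coefficients, both inequalities also hold in the sense of distributions.

Now let $\bar x$ be a Lebesgue point of $g$, and let $\theta>0$. For small $s$ we have $\overline g\le\overline g(\bar x)+\theta$ on $\bar B_s(\bar x)$. The claim then applies to $\varphi=2\theta|x-\bar x|^2/s^2$, with $K=4\theta/s^2$. Letting $m\to\infty$ gives
\[
\big|\{g\ge\overline g(\bar x)-2\theta\}\cap B_s(\bar x)\big|\ge C^{-1}s^n
\]
for all small $s$. Hence $g(\bar x)\ge\overline g(\bar x)$, and likewise $g(\bar x)\le\underline g(\bar x)$.

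So $\overline g=g=\underline g$ at every Lebesgue point, and $L_Fg+q_F=0$ in $B_{1/2}$ for all $F\in\mathcal F$. By Schauder estimates, $g$ has a continuous representative, with $\|g\|_{C^{k+2,3/4}(B_{1/4})}\le C$. Every point is a Lebesgue point of this representative. Therefore all the $g_i^m$ converge to $g$ uniformly on $B_{1/4}$.

\emph{Step 3: the correction.} Let $Q$ be the Taylor polynomial of $g$ at $0$ of degree $k+2$. Its coefficients are bounded by a constant $C_0$. Let $P'=P^m+\delta_mr_m^2Q((\cdot-\xi_m)/r_m)$. By (\ref{perturb}), the deviations of $P'$ satisfy
\[
|h_i'|\le\delta_mr_m^2\big(C\lambda^{k+2+3/4}+o(1)\big)\qquad\text{on }B_{\lambda r_m}(\xi_m).
\]
Since $\omega_m\to0$, we also have
\[
\delta_m^{-1}F[P'](\xi_m+r_m\,\cdot)=q_F^m+L_FQ+o(1)\qquad\text{in }C^{k+1}(B_1).
\]
Now $-L_FQ$ is the Taylor polynomial of $q_F$ of degree $k$. So the derivatives of $q^m_F+L_FQ$ of order at most $k$ tend to zero at the origin, while those of order $k+1$ are bounded by $1$. Hence
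\[
\|F[P'](\xi_m+\lambda r_m\,\cdot)\|_{C^{k+1}(B_1)}\le\delta_m\big(C\lambda^{k+1}+o(1)\big).
\]
Fix $\lambda$ with $C\lambda^{1/4}\le\frac12$. Then $P'$ is $\lambda^{k+1/2}\delta_m$-close on $B_{\lambda r_m}(\xi_m)$ for large $m$, a contradiction. $\qquad\square$
\medskip

\noindent{\em Proof of Theorem \ref{expansion}:} Let $P^0$ be the quadratic Taylor polynomial of $\psi$ at $0$. Then $P_i^0$ and $\psi$ agree to second order at $z_i$, and $F[P^0](0)=0$. Given $\delta_0>0$, we can therefore choose $r$ so small that, whenever $|\xi|\le r$, the polynomial $P^0$ is $\delta_0$-close on $B_r(\xi)$ with $\omega\le\epsilon_0/2$.

Take $\xi=0$, or any $|\xi|\le r$ if the tree is strict, and iterate Proposition \ref{improve}. We obtain polynomials $P^l$ which are $\delta_l$-close on $B_{r_l}(\xi)$, where $r_l=\lambda^lr$ and $\delta_l=\lambda^{l(k+1/2)}\delta_0$. Each step increases $\omega$ by at most $C\delta_l$, so the iteration never stops if $\delta_0$ is small. The Taylor coefficients of order $d\le k+2$ at $\xi$ change by at most $C\delta_lr_l^{2-d}$, which is summable. The limit polynomial $P^\xi$ satisfies
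\[
|\psi-P^\xi|\le C|x-\xi|^{k+5/2}\qquad\text{on }B_r(\xi),
\]
with $C$ independent of $\xi$. The derivatives of $F[P^\xi]$ up to order $k$ vanish at $\xi$, and so do the deviations $h_i$ of $P^\xi$. Taking $\xi=0$ proves the first assertion.

If the tree is strict, take $k=0$ and let $\xi$ vary. We find that $\psi$ is $C^{2,1/2}$ near $0$ and solves the elliptic equation $F_{S_0}[\psi]=0$. By Schauder theory it is $C^\infty$. With $P=\psi$, all the $h_i$ vanish. So $\psi=P_i$ is smooth near $z_i$, and the partners of $\Phi_i(x)$ are exactly the points $\Phi_j(x)$ with $j$ a neighbour of $i$. On a tree, the equations $m_i=\sum_{e\ni i}\hat w_e$ determine the weights. They are therefore smooth, and positive near $0$. $\qquad\square$

\section{For generic densities almost every tree is strict}\label{generic}

\noindent{\em Proof of Theorem \ref{A}(b):} There are countably many choices of a rooted tree with its boxes, blocks, loose ends and minors. Fix one which is not strict. Put $G_1=F_{S_0}$. If there is a second block $S_1$, put $G_2=F_{S_1}$. Otherwise there is a loose end $\kappa$, and we put $G_2=\Delta_\kappa$.

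Let $d_k=\binom{n+k}n$. Since $d_{k+2}/d_k\to1$, we can fix $k$ with
\begin{equation}\label{count}
2d_k>n+d_{k+2}.
\end{equation}
Consider the pairs $(x,P)$, with $P$ a polynomial of degree at most $k+2$, such that the $\Phi_i$ are defined and are local diffeomorphisms at $x$, and the $\Phi_i(x)$ are distinct interior points. If $G_2=\Delta_\kappa$, we also require $\Delta_\kappa$ to be defined, with $\partial_M\Delta_\kappa\ne0$. These pairs form a manifold $\mathcal O$ of dimension $n+d_{k+2}$, which does not depend on the densities. Let
\[
\mathcal S(x,P,\rho)\in\mathbf R^{2d_k}
\]
be the pair of $k$-jets of $G_1[P]$ and $G_2[P]$ at $x$.

Fix a compact set $\mathcal K\subset\mathcal O$. The densities $\rho$ for which $\mathcal S(\cdot,\rho)$ has a zero in $\mathcal K$ form a closed subset of $\mathcal D$. We show that it has empty interior.

By compactness, there is a finite-dimensional space $V$ of smooth perturbations, with integral zero over $X$ and over $Y$, whose $k$-jets at the points $\Phi_i(x)$ can be prescribed independently for every $(x,P)$ in a neighbourhood $\mathcal O'$ of $\mathcal K$. We claim that $\mathcal S$ is a submersion on $\mathcal O'\times(\rho+V)$. Varying the jet of $\rho$ at one vertex of a block $S$ changes the $k$-jet of $F_S[P]$ arbitrarily, and does not affect the other blocks or $\Delta_\kappa$. This settles the case $G_2=F_{S_1}$.

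If $G_2=\Delta_\kappa$, it remains to vary $P$. The linearization of $\Delta_\kappa$ is a second order operator whose principal coefficient $a$ at $x$ is nonzero. On jets it acts triangularly. Its diagonal blocks are the maps $Q\mapsto a:D^2Q$ from homogeneous polynomials of degree $l+2$ to those of degree $l$. These are onto, because their adjoints are multiplication by a nonzero quadratic form. This proves the claim.

By (\ref{count}), the zero set of $\mathcal S$ in $\mathcal O'\times(\rho+V)$ is a manifold of dimension less than $\dim V$. Its projection to $\rho+V$ is null, so arbitrarily small perturbations of $\rho$ avoid it.

Exhaust each $\mathcal O$ by countably many compact sets, and let $\mathcal D_c$ be the complement of all the resulting closed nowhere dense sets. By Theorem \ref{expansion}, a typical finitely linked point whose tree is not strict produces a zero of one of the maps $\mathcal S$. So for $(\mu,\nu)\in\mathcal D_c$, every typical finitely linked point has a strict tree, and is smooth. $\qquad\square$

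\begin{remark}\label{family}
If the cost depends smoothly on a parameter in a finite-dimensional manifold, include the parameter in the boxes and in $\mathcal O$. This adds a constant to the right side of (\ref{count}), so the proof gives one residual set for all its values.
\end{remark}

\section{Chains are short when one hypersurface is convex}\label{hyper}

In the setting of Theorem \ref{B} we may take $b(x,y)=x\cdot y$, which has the same optimal plans and partners. Let $n_X$ be a local unit normal to $X$. Let $n_Y$ be the outward normal to $\partial\Lambda$, and $II=Dn_Y>0$ its second fundamental form. The degenerate pairs form the set
\[
\Gamma_0=\{(x,y)\in\Gamma\mid n_X(x)\cdot n_Y(y)=0\}.
\]
We use that $\Gamma$ is cyclically monotone. In particular, $(x-x')\cdot(y-y')\ge0$ for any two of its pairs.

\begin{lemma}\label{degenerate}
The projections of $\Gamma_0$ to $X$ and to $Y$ are null.
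\end{lemma}

\noindent{\em Proof:} We first show that $\Gamma_0$ is $n$-rectifiable. Fix a point of $\Gamma_0$, and let $e_1=n_X$ and $e_2=n_Y$ there. Let $\pi$ be the projection onto $\{e_1,e_2\}^\perp$. Let $(\Delta x,\Delta y)$ be the difference of two nearby points of $\Gamma_0$, and put $\ell=|\Delta x|+|\Delta y|$.

Since $\Delta x\cdot e_1$ and $\Delta y\cdot e_2$ are $o(\ell)$, monotonicity gives $\pi\Delta x\cdot\pi\Delta y\ge-o(\ell^2)$. Hence
\[
|\pi\Delta x|+|\pi\Delta y|\le2|\pi(\Delta x+\Delta y)|+o(\ell).
\]
Subtracting the equations $n_X\cdot n_Y=0$ at the two points, and using $II(e_1,e_1)>0$, gives
\[
|\Delta y\cdot e_1|\le C(|\Delta x|+|\pi\Delta y|)+o(\ell).
\]
Together these yield $\ell\le C(|\pi(\Delta x+\Delta y)|+|\Delta x\cdot e_2|)$. So $\Gamma_0$ is locally a Lipschitz image of a subset of $\mathbf R^n$.

Suppose that its projection to $Y$ has positive measure. The area formula and Whitney's extension theorem then provide a compact set $K\subset Y$ of positive measure, and a $C^1$ map $y\mapsto x(y)$ from a neighbourhood of $K$ into the enlarged $X$, with $(x(y),y)\in\Gamma_0$ for $y\in K$. Put
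\[
\phi(y)=n_X(x(y))\cdot n_Y(y),\qquad\eta(y)=n_X(x(y))-\phi(y)n_Y(y).
\]
Then $\eta$ is a $C^1$ tangent field, of unit length on $K$. By Fubini's theorem it has an integral curve $y(t)$ such that $y(0)$ is a density point of $K$, and $0$ is a density point of $\{t\mid y(t)\in K\}$. The curve $y(t)$ is $C^2$, and $x(t):=x(y(t))$ is $C^1$.

At $y(0)$ we have $D\phi=0$. Also $Dx(v)\cdot v\ge0$ and $Dx(v)\cdot\eta=0$ for all tangent vectors $v$. Applying the inequality to $v+t\eta$ for all real $t$ gives $Dx(\eta)\cdot v=0$. Hence $x'(0)=\beta n_Y$ for some number $\beta$. We cannot have $\beta=0$, since then $D\phi(\eta)=II(\eta,\eta)>0$. Therefore
\[
\alpha:=x'(0)\cdot y''(0)=-\beta\,II(\eta,\eta)\ne0 .
\]
Since $x'(s)\cdot y'(s)=-\phi\,x'(s)\cdot n_Y=o(s)$, we have $x'(s)\cdot y'(t)=\alpha(t-s)+o(|s|+|t|)$. Integrating,
\[
W(s,t):=(x(s)-x(0))\cdot(y(t)-y(0))=\tfrac\alpha2st(t-s)+o(|s|^3+|t|^3).
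\]
Choose $t_1=\epsilon+o(\epsilon)$ and $t_2=2\epsilon+o(\epsilon)$ with $y(t_1),y(t_2)\in K$. Cyclical monotonicity for the three parameters $0,t_1,t_2$, in both orders, says
\[
W(t_1,t_1)+W(t_2,t_2)\ge\max\{W(t_1,t_2),W(t_2,t_1)\}.
\]
The left side is $o(\epsilon^3)$ and the right side is $|\alpha|\epsilon^3+o(\epsilon^3)$. This contradiction shows that the projection to $Y$ is null.

Finally, let $(x,y)\in\Gamma_0$ with $x\in R$. By (\ref{first}), all partners of $x$ lie on the line $y+\mathbf Rn_X(x)$. This line is tangent to $\partial\Lambda$, so $y$ is the only partner. All the mass of such points $x$ therefore goes to a null subset of $Y$, and they form a null set. $\qquad\square$
\medskip

The next observation is a form of the sole supplier lemma of \cite{GM}.

\begin{lemma}\label{sole}
Let $y\in R\cap Y$ have distinct partners $x$ and $x'$, and suppose that $x$ has a partner $y'\neq y$. Then $x'-x=\beta n_Y(y)$ with $\beta>0$, and $y$ is the only partner of $x'$.
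\end{lemma}

\noindent{\em Proof:} By (\ref{first}), $x'-x=\beta n_Y(y)$ with $\beta\ne0$. Monotonicity gives $\beta\,n_Y(y)\cdot(y-y')\ge0$, so $\beta>0$ by strict convexity. If $x'$ had another partner, the same argument would give $\beta<0$. $\qquad\square$
\medskip

\noindent{\em Proof of Theorem \ref{B}:} By Lemma \ref{sole}, no chain contains five consecutive terms whose middle term lies in $Y$. So chains have at most five terms. Include the projections of $\Gamma_0$ in $\mathcal N$. Then no chain from a typical point contains a degenerate pair, which proves (a). Part (c) follows from Theorem \ref{A}(b), because a line meets $\partial\Lambda$ at most twice.

For (b), let $x$ be typical, with $\gamma_x$ not a Dirac mass. Then $x$ has exactly two partners. Both are active, hence typical. Let $y$ be one of them, and let $x'\ne x$ be a partner of $y$. By Lemma \ref{sole},
\[
A(y,x')=A(y,x)+\beta\,II>0 .
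\]
So $x'$ is typical by Lemma \ref{typical}. Its only partner is $y$, and the edge between them is therefore active. Thus $x$ is strictly linked, and Theorem \ref{expansion} applies. $\qquad\square$

\section{$t^+$ can be singular on a set of positive measure}\label{example}

We first produce an open set on which the inner branch is in contact but carries no mass. We then make it carry mass on infinitely many small islands. The total masses are normalized only at the end.

\medskip\noindent{\em Proof of Theorem \ref{C}:} Put $s^+=(t^+)^{-1}$. Start with smooth positive densities concentrated near opposite poles. Then some typical point $x$ has an active partner $y$ with $x\cdot y<0$. The points $t^+(x)\ne y$ and $s^+(y)\ne x$ are further partners of $x$ and $y$. Lemma \ref{sole} holds on both sides. As in the proof of Theorem \ref{B}(b), the tree of $x$ is the path $t^+(x),x,y,s^+(y)$, and it is strict. By Theorem \ref{expansion}, near these four points the plan consists of three smooth branches with positive weights. Let $t^-$ be the branch which takes $x$ to $y$.

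Subtract from the plan its $t^-$ branch, multiplied by a smooth cutoff equal to $1$ on a small ball $U$ about $x$. The remaining plan is optimal, with the same potential $\psi$. Its marginals have smooth positive densities $f$ and $g$. The points of $U$ are still partners of their images in $V=t^-(U)$, but exchange no mass with them.

For $\alpha$ compactly supported in $U$ and small in $C^{1,1}$, put
\[
t_\alpha(x)=\nabla(\psi+\alpha)(x)+\sqrt{1-|\nabla(\psi+\alpha)(x)|^2}\;x,\qquad
\mathcal M[\alpha]=g(t_\alpha)|\det Dt_\alpha|,
\]
where $\nabla$ is the gradient on the sphere. The map $t_\alpha$ is a bi-Lipschitz homeomorphism of $U$ onto $t^+(U)$, and it pushes $\mathcal M[\alpha]$ forward to $g$. The operator $\mathcal M$ is elliptic, and $\mathcal M[0]=f$. In the same way, for $\beta$ supported in $V$, define $s_\beta:V\to s^+(V)$ and an elliptic operator $\mathcal M'[\beta]$ with $\mathcal M'[0]=g$.

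Let $K\subset U$ be compact and nowhere dense, of positive measure. Choose balls $B_l\subset U\setminus K$ with disjoint closures, whose set of accumulation points is $K$. Let $D_l\Subset B_l$ be smaller balls.

For small $\epsilon_l>0$, consider the Cauchy problem
\[
\mathcal M[\alpha_l]=f+\epsilon_l,\qquad\alpha_l=0,\quad D\alpha_l=0\quad\text{on }\partial D_l .
\]
By ellipticity, it determines all normal derivatives of $\alpha_l$ on $\partial D_l$. They are smooth and $O(\epsilon_l)$, and the second one is bounded below by a positive multiple of $\epsilon_l$. Borel's lemma and a cutoff give a smooth function $\alpha_l\ge0$ on $B_l\setminus D_l$, which has these derivatives and vanishes near $\partial B_l$. Its $C^{l+3}$ norm can be made $O(\epsilon_l)$. Extend it by zero. Then $\alpha_l\in C^{1,1}$, its Hessian jumps across $\partial D_l$, and
\[
\mathcal M[\alpha_l]+\epsilon_l1_{D_l}
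\]
is smooth. Similarly, we obtain $\beta_l\ge0$ supported in $t^-(B_l\setminus D_l)$ such that $\mathcal M'[\beta_l]+t^-_\#(\epsilon_l1_{D_l})$ is smooth.

Let $\alpha=\sum\alpha_l$, $\beta=\sum\beta_l$ and $m=\sum\epsilon_l1_{D_l}$. Replace $f$ on $U$ by $\mathcal M[\alpha]+m$, and $g$ on $V$ by $\mathcal M'[\beta]+t^-_\#m$. If the $\epsilon_l$ are small and decrease fast enough, the new densities are smooth and positive, and $\alpha,\beta$ are small in $C^{1,1}$. A plan between the new densities is obtained by replacing $t^+|_U$ with $t_\alpha$, replacing $s^+|_V$ with $s_\beta$, and sending $m$ along $t^-$.

To see that this plan is optimal, replace $\psi$ by $\psi+\alpha$ on $U$ and by $\psi+\beta$ on $V$. On $t^+(U)$ and $s^+(V)$, redefine it so that $\psi(x)+\psi(y)=x\cdot y$ along the graphs of $t_\alpha$ and $s_\beta$. Equality then holds on the whole new plan, since $\alpha=0$ on $D_l$ and $\beta=0$ on $t^-(D_l)$.

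It remains to check that $\psi(x)+\psi(y)\ge x\cdot y$ everywhere. For $y\in t^+(U)$, the function $\psi(x)-x\cdot y$ is still uniformly convex in coordinates on a fixed neighbourhood of $\bar U$, with critical point $t_\alpha^{-1}(y)$. Outside that neighbourhood the old inequality was uniformly strict, so it survives the perturbation. The same reasoning applies to $x\in s^+(V)$. For all other pairs, the potentials have only increased.

Thus the new plan is optimal, and its outer map equals $t_\alpha$ on $U$. The derivative of this map jumps across every $\partial D_l$, and these spheres accumulate at each point of $K$. $\qquad\square$

\end{document}
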